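\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gD}{\Delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\tf}{\mathrm F}
\newcommand{\cf}{\widetilde{\mathrm F}}

\title{A short proof of the weak coupling limit for copolymer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
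A copolymer at a selective interface is a chain whose monomers are attracted,
at random, by one or the other of two solvents. Extending a theorem of
Bolthausen and den Hollander, Caravenna and Giacomin showed that, if the
excursions from the interface have tail exponent $\ga\in(0,1)$, then the free
energy and the critical curve at weak coupling are governed by a continuum
model that depends on $\ga$ alone. We give a short proof of their theorem
under its original hypotheses. The discrete and the continuum polymer are
inspected at randomized times, coupled through the outcomes, and compared by a
single H\"older inequality. The existence of the continuum free energy is a
by-product, and the only limit theorem of renewal theory that we use is the
arcsine law.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The discrete model}
Let $\tau=\{0=\tau_0<\tau_1<\cdots\}$ be a renewal process on the integers,
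with law $\bP$, such that
\begin{equation}\label{eq:K}
K(n):=\bP(\tau_1=n)\sim\frac{L(n)}{n^{1+\ga}}\quad(n\to\infty),
\qquad \sum_{n\ge1}K(n)=1,
\end{equation}
where $\ga\in(0,1)$ and $L$ is slowly varying. The points of $\tau$ are the
contacts of the polymer with the interface. Each excursion
$(\tau_{j-1},\tau_j]$ receives a \emph{sign} in $\{0,1\}$ by an independent
fair coin toss. For real $u>0$, we write $\gD(u)$ for the sign of the
excursion that contains $u$.

The \emph{charges} $\go=\{\go_n\}_{n\ge1}$ are i.i.d.\ variables with law
$\bbP$, independent of the polymer, and
\begin{equation}\label{eq:omega}
\bbE[\go_1]=0,\qquad \bbE[\go_1^2]=1,\qquad
\bbE[e^{t_0|\go_1|}]<\infty\ \text{ for some }t_0>0.
\end{equation}
For $\gl\ge0$, $h\in\R$ and $N\in\N$, the partition function is
\begin{equation}\label{eq:Z}
Z^\go_N(\gl,h):=\bE\exp\Bigl(-2\gl\sum_{n=1}^N\gD(n)(\go_n+h)\Bigr).
\end{equation}

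\subsection{The free energy and the critical curve}
For $\gl,h\ge0$ the free energy
\[
\tf(\gl,h):=\lim_{N\to\infty}\frac1N\,\bbE\log Z^\go_N(\gl,h)
\]
exists by super-additivity \cite[Chapter 4]{G}. It is nonincreasing in $h$,
and it is nonnegative because $Z^\go_N\ge\frac12\bP(\tau_1>N)$. The polymer is
called \emph{localized} if $\tf>0$ and \emph{delocalized} if $\tf=0$. The two
regimes meet at the critical curve
\[
h_c(\gl):=\sup\{h\ge0:\tf(\gl,h)>0\}\qquad(\sup\varnothing:=0).
\]

\subsection{The continuum model}
Let $\widetilde\tau$ be the $\ga$-stable regenerative set, that is, the closed
range of a stable subordinator of index $\ga$. Its excursions are the
connected components of $(0,\infty)\setminus\widetilde\tau$, and they too
receive independent fair signs. This defines a process $\widetilde\gD$, which
we set equal to $0$ on $\widetilde\tau$. The charges are replaced by an
independent standard Brownian motion $\gb$. Keeping the symbols $\bP$ for the
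polymer and $\bbP$ for the disorder, we set
\begin{equation}\label{eq:Zc}
\widetilde Z_t(\gl,h):=\bE\exp\Bigl(-2\gl\int_0^t\widetilde\gD(u)
\bigl(d\gb(u)+h\,du\bigr)\Bigr),\qquad
\cf_t(\gl,h):=\frac1t\,\bbE\log\widetilde Z_t(\gl,h).
\end{equation}
To make the Wiener integral jointly measurable in the integrand and in $\gb$,
we define $\int v\,d\gb$ as $\sum_j\langle v,e_j\rangle\int e_j\,d\gb$, with
$\{e_j\}$ an orthonormal basis of $L^2(0,\infty)$. For each $v\in L^2$ this
series converges $\bbP$-a.s.

\subsection{The main result}
We prove the following theorem of Caravenna and Giacomin
\cite[Theorem 1.5]{CG}, including the existence of the limit that appears in
its statement.

\begin{theorem}\label{th:main}
Let $\ga\in(0,1)$. The limit $\cf_\ga(\gl,h):=\lim_{t\to\infty}\cf_t(\gl,h)$
exists and is finite for all $\gl,h\ge0$. For every discrete model satisfying
\eqref{eq:K} and \eqref{eq:omega},
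\begin{equation}\label{eq:fe}
\lim_{a\searrow0}\frac1{a^2}\tf(a\gl,ah)=\cf_\ga(\gl,h)
\qquad\text{for all }\gl,h\ge0,
\end{equation}
and
\begin{equation}\label{eq:slope}
\lim_{\gl\searrow0}\frac{h_c(\gl)}{\gl}
=m_\ga:=\sup\{c\ge0:\cf_\ga(1,c)>0\}.
\end{equation}
\end{theorem}

The first result of this kind is due to Bolthausen and den Hollander
\cite{BdH}, for the simple random walk and symmetric binary charges. For the
same walk, Giacomin and Toninelli \cite{GT} treated other charges and
P\'etr\'elis \cite{P} added a pinning potential. The general case was settled
in \cite{CG}; see \cite{CGT} for a survey. Caravenna, Toninelli and Torri
\cite{CTT} later carried the method of \cite{BdH,CG} over to pinning models,
with some simplifications.

\subsection{Outline of the proof and comparison with earlier work}
The proof in \cite{CG} passes from the discrete to the continuum model through
three intermediate models, built on two nested coarse-graining scales, and
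compares each model with the next. Here the two models are compared directly.
Section~\ref{sec:prelim} lists the classical facts that we use.
Section~\ref{sec:proof} and Appendix~\ref{sec:app} contain the proof, which
rests on the following points.

\begin{enumerate}
\item \emph{Gaussian charges.} We replace the charges one at a time, by
Lindeberg's method (see \cite{C}). The error made at a site is proportional to
the probability that this site has sign $1$, so a small shift of $h$ absorbs
it on the spot. This is a one-site variant of the interpolation argument of
\cite{GT}.

\item \emph{Randomized inspections.} We wait for a uniformly distributed time,
record the sign and the endpoint of the current excursion, and start again.
This is the main simplification. The corresponding step of \cite{CG} has a
deterministic waiting time, and it requires Doney's local renewal theorem
\cite{D} followed by uniform estimates on Riemann sums. With a uniform waiting
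time, the density of the endpoint becomes the expectation of a \emph{bounded}
function of the last contact, see \eqref{eq:rho}, and the arcsine law
suffices.

\item \emph{One H\"older inequality.} We couple the two polymers so that they
have the same record. The disagreement between the paths and the change of
measure are then controlled together by one geometric series, and no
coarse-grained Hamiltonian is introduced. Paying for errors through H\"older's
inequality and a shift of $h$ is the idea of \cite{BdH}. We also use two
observations found in \cite{CG}: a density that grows like a small power of
the excursion lengths is harmless, and the infinite mean of these lengths
makes the gain from the shift exceed the cost of the disagreement.

\item \emph{Existence of the continuum free energy.} The comparison holds in
finite volume and in both directions, so $\cf_\ga$ exists because $\tf$ does.
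The same remark is made for pinning models in \cite{CTT}. In \cite{CG}
existence is proved beforehand, using Kingman's theorem and metric entropy
bounds. That argument also gives the almost sure and $L^1$ convergence of
$t^{-1}\log\widetilde Z_t$, which is not part of Theorem~\ref{th:main} and is
neither used nor proved here.
\end{enumerate}

\section{Preliminaries on the two models}\label{sec:prelim}

\subsection{Some classical facts}
For $t>0$, let $g_t$ be the supremum of the points of $\tau$ (or of
$\widetilde\tau$) that are smaller than $t$, and let $d_t$ be the first point
in $[t,\infty)$. Let $G$ have the Beta law with density
$\frac{\sin\pi\ga}{\pi}x^{\ga-1}(1-x)^{-\ga}$ on $(0,1)$.

\begin{itemize}
\item[(F1)] \emph{Regular variation}
\cite[Proposition 1.5.10, Theorems 1.5.2 and 1.5.6]{BGT}. Under \eqref{eq:K},
$nK(n)/\bP(\tau_1\ge n)\to\ga$. If $\psi$ is regularly varying with index
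$\kappa$, then $\psi(v')/\psi(v)\to x^\kappa$ as $v\to\infty$ and
$v'/v\to x\in(0,\infty)$. Moreover (Potter's bounds), for every $\eta>0$ there
is $v_0$ such that
\[
\tfrac12(v'/v)^{\kappa-\eta}\le\psi(v')/\psi(v)\le2(v'/v)^{\kappa+\eta}
\qquad\text{for }v'\ge v\ge v_0.
\]

\item[(F2)] \emph{The arcsine law of Dynkin and Lamperti}
\cite[Theorem 8.6.3]{BGT}. For $\tau$ as in \eqref{eq:K}, $g_t/t$ converges in
law to $G$ as $t\to\infty$.

\item[(F3)] \emph{The stable regenerative set} \cite[Chapter III]{B}. The law
of $\widetilde\tau$ is invariant under dilations. For every $t>0$, almost
surely $t\notin\widetilde\tau$; the set $(\widetilde\tau-d_t)\cap[0,\infty)$
is a copy of $\widetilde\tau$ independent of $\widetilde\tau\cap[0,d_t]$; and
\[
\bP(g_t\in dx,\,d_t\in dy)=\frac{\ga\sin\pi\ga}{\pi}\,
x^{\ga-1}(y-x)^{-1-\ga}\,dx\,dy,\qquad 0<x<t<y.
\]
In particular, $g_t/t$ has the law of $G$.
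\end{itemize}

\subsection{Upper and lower continuum free energies}
Let $\cf^+$ and $\cf^-$ be the superior and inferior limits of $\cf_t$ as
$t\to\infty$. Both are nonincreasing in $h$.

\begin{lemma}\label{lem:soft}
The functions $\cf^\pm$ are finite and continuous on $[0,\infty)\times\R$, and
\begin{equation}\label{eq:scaling}
\cf^\pm(a\gl,ah)=a^2\,\cf^\pm(\gl,h)\qquad\text{for all }a>0.
\end{equation}
They are unchanged if $t$ is restricted to the multiples of a fixed positive
integer.
\end{lemma}

\begin{proof}
We have $\cf_t(\gl,h)=\Phi_t(\gl,\gl h)$, where
\[
\Phi_t(x,y):=\frac1t\,\bbE\log\bE\exp\Bigl(-2\int_0^t\widetilde\gD(u)
\bigl(x\,d\gb(u)+y\,du\bigr)\Bigr).
\]
The function $\Phi_t$ is convex on $\R^2$, and Jensen's inequality gives
$-2|y|\le\Phi_t(x,y)\le2x^2+2|y|$. Hence, on bounded sets, the functions
$\cf_t$ are bounded and Lipschitz uniformly in $t$. This proves the first
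claim. By the scale invariance of $\widetilde\tau$ and $\gb$,
\begin{equation}\label{eq:scalingt}
\cf_t(a\gl,ah)=a^2\,\cf_{a^2t}(\gl,h),
\end{equation}
which gives \eqref{eq:scaling}. Together with the uniform bounds above,
\eqref{eq:scalingt} also shows that $\cf_{t'}(\gl,h)-\cf_t(\gl,h)\to0$
whenever $t'/t\to1$. This proves the last claim.
\end{proof}

\section{The proof of the theorem}\label{sec:proof}

Everything follows from the next statement, which corresponds to
\cite[Theorem 3.1]{CG} but does not presuppose that $\cf^+=\cf^-$.

\begin{theorem}\label{th:tech}
For all $c\ge0$, $\gep>0$ and $p>1$, and all sufficiently small $\gl>0$,
\begin{equation}\label{eq:tech}
p\,\cf^+(1/p,\,c+2\gep)\le\frac{\tf(\gl,c\gl)}{\gl^2}
\le\frac1p\,\cf^-(p,\,c-2\gep).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In \eqref{eq:tech}, let first $\gl\searrow0$ and then $p\searrow1$,
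$\gep\searrow0$. By Lemma~\ref{lem:soft},
\[
\cf^+(1,c)\le\liminf_{\gl\searrow0}\frac{\tf(\gl,c\gl)}{\gl^2}
\le\limsup_{\gl\searrow0}\frac{\tf(\gl,c\gl)}{\gl^2}\le\cf^-(1,c),
\]
so these four numbers coincide. By \eqref{eq:scaling}, this gives the
existence of $\cf_\ga(\gl,h)$ and \eqref{eq:fe} for $\gl>0$. For $\gl=0$ all
the free energies vanish.

If $0\le c<m_\ga$, then $\cf_\ga(1,c)>0$. Hence, for small $\gl$,
$\tf(\gl,c\gl)>0$ and $h_c(\gl)\ge c\gl$. If $c>m_\ga$, choose $p$ and $\gep$
so that $(c-2\gep)/p>m_\ga$. By \eqref{eq:scaling}, the right-hand side of
\eqref{eq:tech} equals $p\,\cf_\ga(1,(c-2\gep)/p)\le0$, so $h_c(\gl)\le c\gl$
for small $\gl$. This proves \eqref{eq:slope}. Note that $m_\ga\le1$, because
$\bbE\widetilde Z_t(1,1)=1$.
\end{proof}

We now prove Theorem~\ref{th:tech}, in three steps.

\subsection{Step 1: Replacing the charges}

\begin{lemma}\label{lem:charges}
Let $\go$ and $\go'$ be two i.i.d.\ sequences satisfying \eqref{eq:omega}, and
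let $\gep>0$. If $\gl>0$ is small enough, then for all $h\in\R$ and $N\in\N$
\[
\bbE\log Z_N^{\go}(\gl,h+\gep\gl)\le\bbE\log Z_N^{\go'}(\gl,h).
\]
\end{lemma}

\begin{proof}
Take $\go$ and $\go'$ independent. Both partition functions have the form
$\bE\exp\sum_{n\le N}\gD(n)(x_n-2\gl h)$, with $x_n=-2\gl\go_n-2\gep\gl^2$ on
the left and $x_n=-2\gl\go'_n$ on the right. We change the $x_n$ one at a
time. When the other variables are frozen, the logarithm of the partition
function is a constant plus $\chi(x_n)$, where
\[
\chi(x):=\log(1-r+re^x)
\]
and $r\in[0,1]$ depends only on the frozen variables. It is therefore enough
to show that, for small $\gl$ and all $r\in[0,1]$,
\begin{equation}\label{eq:onesite}
\bbE\chi(-2\gl\go_1-2\gep\gl^2)\le\bbE\chi(-2\gl\go'_1).
\end{equation}
We have $re^{-|x|}\le\chi'(x)\le re^{|x|}$. Moreover $0\le\chi'\le1$ and
$\chi'''=\chi'(1-\chi')(1-2\chi')$, so $|\chi'''(x)|\le re^{|x|}$. Since
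$\go_1$ and $\go'_1$ have the same first two moments, Taylor's formula and
\eqref{eq:omega} give, for small $\gl$,
\[
\bbE\chi(-2\gl\go_1)-\bbE\chi(-2\gl\go'_1)\le Cr\gl^3,
\]
with $C$ independent of $r$ and $\gl$. The lower bound on $\chi'$ gives, for
small $\gl$,
\[
\bbE\chi(-2\gl\go_1)-\bbE\chi(-2\gl\go_1-2\gep\gl^2)
\ge2\gep\gl^2r\,\bbE e^{-2\gl|\go_1|-2\gep\gl^2}\ge\gep r\gl^2.
\]
Thus \eqref{eq:onesite} holds as soon as, in addition, $C\gl\le\gep$.
\end{proof}

In Steps 2 and 3 the charges are $\gb(n)-\gb(n-1)$, and we write $Z^\gb_N$ for
the corresponding partition function. It is given by formula \eqref{eq:Zc}
with $t=N$ and with $\gD$ in place of $\widetilde\gD$. The two models now have
the same Hamiltonian and differ only in the law of the sign process.

\subsection{Step 2: Inspecting the polymer at random times}
The following construction applies to either model; we write $\gD$ for its
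sign process. Fix $b\in\N$ such that $K(n)>0$ for all $n\ge b/2$. Let $M\ge2b$
be a real number, and let $W,W_1,W_2,\ldots$ be i.i.d.\ variables, uniform on
$(b,M)$ and independent of everything else. We include them in the law $\bP$.
Set $n_0:=0$ and, for $k\ge1$,
\[
t_k:=n_{k-1}+W_k,\qquad s_k:=\gD(t_k),\qquad
n_k:=\lceil d_{t_k}\rceil,\qquad \ell_k:=n_k-n_{k-1}.
\]
Thus $s_k$ is the sign of the excursion in progress at time $t_k$, and $n_k$
is its endpoint, rounded up. Each $\ell_k$ is an integer larger than $b$.
Since $t_k<n_{k-1}+M$ and $d_{t_k}>n_k-1$,
\begin{equation}\label{eq:frozen}
\gD(u)=s_k\qquad\text{whenever }n_{k-1}+M<u<n_k-1.
\end{equation}
Given $N\in\N$, let $J:=\min\{k:n_k\ge N\}$. The \emph{record} of the polymer
is $S:=(\ell_k,s_k)_{1\le k\le J}$. It takes countably many values.

Let $f^+_M(n)$ and $f^-_M(n)$ be the supremum and the infimum of
$\bP(\lceil d_W\rceil=n)$ over the following random sets: $\tau$, and
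$\widetilde\tau-\theta$ with $\theta\in[0,1)$. Both models start afresh at
$d_{t_{k-1}}$. This point equals $n_{k-1}$ in the discrete case and lies in
$(n_{k-1}-1,n_{k-1}]$ in the continuum case. Hence, conditionally on the first
$k-1$ inspections, the probability that $\ell_k=n$ lies between $f^-_M(n)$ and
$f^+_M(n)$, and $s_k$ is a fair coin independent of $\ell_k$. For either
model, the law $\mu$ of the record therefore satisfies
\begin{equation}\label{eq:mu}
\prod_{k=1}^J\tfrac12f^-_M(\ell_k)\le\mu(S)\le\prod_{k=1}^J\tfrac12f^+_M(\ell_k)
\end{equation}
for every sequence $S$ with $\ell_1,\ldots,\ell_J>b$ and $n_{J-1}<N\le n_J$.
All that we need to know about $f^\pm_M$ is in the next lemma, which is proved
in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:local}
\textup{(a)} There is a positive probability density $\varphi$ on
$(0,\infty)$, with infinite mean, such that
$Mf^\pm_M(\lceil Mx\rceil)\to\varphi(x)$ as $M\to\infty$, for every $x>0$.

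\textup{(b)} For every $\eta>0$ there is $C<\infty$ such that, for all large
$M$ and all $n>b$,
\[
C^{-1}\Bigl(1\vee\frac nM\Bigr)^{-1-\ga-\eta}\le Mf^-_M(n)\le Mf^+_M(n)
\le C\Bigl(1\vee\frac nM\Bigr)^{-1-\ga+\eta}.
\]
\end{lemma}

\subsection{Step 3: Comparing the two models}

\begin{proposition}\label{prop:compare}
Let $(Z_N,Z'_N)$ be either $(Z^\gb_N,\widetilde Z_N)$ or
$(\widetilde Z_N,Z^\gb_N)$, and let $c\in\R$, $\gep>0$, $p>1$. For every
sufficiently small $\gl>0$ there is $C<\infty$ such that
\[
\bbE\log Z_N\bigl(\gl,(c+\gep)\gl\bigr)\le\frac1p\,\bbE\log Z'_N(p\gl,c\gl)+C
\qquad\text{for all }N\in\N.
\]
\end{proposition}

\begin{proof}
Set $q:=p/(p-1)$, $A:=4q(q+|c|+\gep)$ and $B:=2q\gep$. Since $\varphi$ has
infinite mean, Fatou's lemma shows that
$\delta^{-1}\int_0^\infty(1-e^{-B\delta x})\varphi(x)\,dx\to\infty$ as
$\delta\searrow0$. We can therefore fix $\delta>0$ such that
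\begin{equation}\label{eq:delta}
e^{A\delta}\int_0^\infty\frac{1+e^{-B\delta x}}2\,\varphi(x)\,dx<1.
\end{equation}
We use the construction of Step 2 with $M:=\delta/\gl^2$, which is large when
$\gl$ is small.

\smallskip
\emph{The coupling.} Let $\bP,\gD,\mu$ and $\bP',\gD',\mu'$ refer to the
models of $Z_N$ and of $Z'_N$, respectively. By \eqref{eq:mu} and
Lemma~\ref{lem:local}(b), $\mu$ and $\mu'$ have the same support. Sample a
record from $\mu$, and then one polymer of each kind having that record:
\[
\bQ:=\sum_S\mu(S)\,\bP(\,\cdot\mid S)\otimes\bP'(\,\cdot\mid S),
\qquad R:=\frac{\mu(S)}{\mu'(S)}.
\]
The first marginal of $\bQ$ is $\bP$, and the second marginal of $R^{-1}\bQ$
is $\bP'$. Thus, if
\[
H:=-2\gl\int_0^N\gD\,\bigl(d\gb+(c+\gep)\gl\,du\bigr),\qquad
H':=-2\gl\int_0^N\gD'\,(d\gb+c\gl\,du),
\]
then $Z_N(\gl,(c+\gep)\gl)=\bE_\bQ[e^H]$ and
$Z'_N(p\gl,c\gl)=\bE_\bQ[R^{-1}e^{pH'}]$. H\"older's inequality gives
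\[
\bE_\bQ[e^H]\le\bE_\bQ\bigl[R^{-1}e^{pH'}\bigr]^{1/p}\,
\bE_\bQ\bigl[R^{q-1}e^{q(H-H')}\bigr]^{1/q}.
\]
Take logarithms, average over $\gb$, and apply Jensen's inequality to the last
term. It remains to show that
\[
Y_N:=\bE_\bQ\bigl[R^{q-1}\,\bbE e^{q(H-H')}\bigr]
\]
is bounded in $N$.

\smallskip
\emph{The average over the disorder.} For fixed paths, $H-H'$ is Gaussian.
Since $(\gD-\gD')^2=|\gD-\gD'|$,
\[
\log\bbE e^{q(H-H')}\le2q(q+|c|)\gl^2\int_0^N|\gD-\gD'|\,du
-2q\gep\gl^2\int_0^N\gD\,du.
\]
By \eqref{eq:frozen}, both paths equal $s_k$ on $(n_{k-1},n_k]$, outside a set
of length at most $M+1\le2M$. Hence
\[
\int_0^N|\gD-\gD'|\,du\le2MJ,\qquad
\int_0^N\gD\,du\ge\sum_{k<J}s_k\ell_k-2MJ.
\]
As $\gl^2=\delta/M$, we obtain
\begin{equation}\label{eq:energy}
\log\bbE e^{q(H-H')}\le A\delta J-B\delta\sum_{k<J}s_k\ell_k/M.
\end{equation}

\smallskip
\emph{The sum over the records.} Set $w(n):=f^+_M(n)^q\,f^-_M(n)^{1-q}$ for
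$n>b$, and $w(n):=0$ otherwise. By \eqref{eq:mu},
$\mu(S)R^{q-1}\le\prod_{k\le J}\frac12w(\ell_k)$. Multiply this by the
exponential of the right-hand side of \eqref{eq:energy}, and sum over all
$J\ge1$ and all $(\ell_k,s_k)_{k\le J}$, dropping the constraint that involves
$N$. Each index $k<J$ contributes the factor
\[
\gamma:=e^{A\delta}\sum_{n\ge1}w(n)\,\frac{1+e^{-B\delta n/M}}2,
\]
and the index $k=J$ contributes $e^{A\delta}\sum_nw(n)\le2\gamma$. Therefore
$Y_N\le2\sum_{J\ge1}\gamma^J$ for every $N$, and it suffices to check that
$\gamma<1$ for large $M$.

Write the sum that defines $\gamma$ as an integral over $x>0$, with
$n=\lceil Mx\rceil$. We have $Mw=(Mf^+_M)^q(Mf^-_M)^{1-q}$, so
Lemma~\ref{lem:local}, with $\eta=\ga/(4q)$, gives
\[
Mw(\lceil Mx\rceil)\to\varphi(x),\qquad
Mw(\lceil Mx\rceil)\le C(1\vee x)^{-1-\ga/2}.
\]
By dominated convergence, $\gamma$ tends to the left-hand side of
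\eqref{eq:delta} as $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tech}]
Fix a small $\gl>0$. Lemma~\ref{lem:charges} and
Proposition~\ref{prop:compare} give, for all $N$,
\[
\bbE\log Z^\go_N(\gl,c\gl)\le\bbE\log Z^\gb_N\bigl(\gl,(c-\gep)\gl\bigr)
\le\frac1p\,\bbE\log\widetilde Z_N\bigl(p\gl,(c-2\gep)\gl\bigr)+C.
\]
In the other direction, we apply the proposition with
$(\gl/p,\,p(c+\gep),\,p\gep)$ in place of $(\gl,c,\gep)$, and then the lemma:
\[
\bbE\log\widetilde Z_N\bigl(\gl/p,(c+2\gep)\gl\bigr)
\le\frac1p\,\bbE\log Z^\gb_N\bigl(\gl,(c+\gep)\gl\bigr)+C
\le\frac1p\,\bbE\log Z^\go_N(\gl,c\gl)+C.
\]
Dividing by $\gl^2N$, letting $N\to\infty$ and using Lemma~\ref{lem:soft}, we
obtain \eqref{eq:tech}.
\end{proof}

\begin{remark}
The proof also covers periodic renewals, such as the zero set of the simple
random walk. Suppose that $\tau/\nu$ satisfies \eqref{eq:K} for some
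$\nu\in\N$. Lemma~\ref{lem:charges} holds for any law of $\gD$. Summing the
Gaussian charges in blocks of $\nu$ shows that $Z^\gb_{\nu N}(\gl,h)$ has the
law of the partition function of size $N$ for $\tau/\nu$, with parameters
$(\sqrt\nu\gl,\sqrt\nu h)$. By \eqref{eq:scalingt},
Proposition~\ref{prop:compare} then holds for sizes that are multiples of
$\nu$, and this is enough by Lemma~\ref{lem:soft}.
\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{sec:app}

We treat the two models at once. For $\tau$, let $dx$ and $dy$ denote the
counting measure on the integers, and set
\[
U(dx):=\bP(x\in\tau)\,dx,\qquad \overline K(v):=\bP(\tau_1\ge v)\quad(v>0).
\]
For $\widetilde\tau-\theta$, let $dx$ and $dy$ denote the Lebesgue measure,
and set
\[
U(dx):=\frac{\sin\pi\ga}{\pi}(x+\theta)^{\ga-1}\ind_{\{x>-\theta\}}\,dx,
\qquad K(v):=\ga v^{-1-\ga},\qquad\overline K(v):=v^{-\ga}.
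\]
In both cases, by the renewal property or by (F3), for $x<t\le y$
\begin{equation}\label{eq:last}
\bP(g_t\in dx,\,d_t\in dy)=U(dx)\,K(y-x)\,dy,\qquad
\bP(g_t\in dx)=U(dx)\,\overline K(t-x).
\end{equation}
Below, $C$ denotes constants that do not depend on $M$, $\theta$, $y$ or $n$.
The function $\psi(v):=v/\overline K(v)$ is increasing and, by (F1), regularly
varying with index $1+\ga$. By (F1) and the choice of $b$,
\begin{equation}\label{eq:psi}
\psi(2v)\le C\psi(v),\qquad
C^{-1}\ind_{\{v\ge b/2\}}\le K(v)\psi(v)\le C,\qquad
\lim_{v\to\infty}K(v)\psi(v)=\ga.
\end{equation}
Here $v>0$ is arbitrary, except that in the discrete case the argument of $K$
is an integer.

\subsection{The density of the endpoint}
Let $y>b$ and $z:=y\wedge M$. For $x<z$, the set of times $t\in(b,M)$ with
$x<t\le y$ has length $z-(x\vee b)$; for $x\ge z$ it is empty. Integrating the
first identity in \eqref{eq:last} over $t$, we see that $d_W$ has density
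$\rho(y)/(M-b)$, where
\[
\rho(y):=\int_{x<z}\bigl(z-(x\vee b)\bigr)K(y-x)\,U(dx).
\]
The second identity in \eqref{eq:last}, at time $z$, eliminates $U$. With
$g:=g_z\in(-1,z)$, it gives
\begin{equation}\label{eq:rho}
\rho(y)=\bE[X],\qquad X:=\frac{z-(g\vee b)}{z-g}\;\psi(z-g)\,K(y-g).
\end{equation}
The quantity to be estimated is, for $n>b$,
\begin{equation}\label{eq:cell}
M\,\bP(\lceil d_W\rceil=n)=\frac M{M-b}\int_{(n-1,n]}\rho(y)\,dy.
\end{equation}

\subsection{Proof of part (b)}
By \eqref{eq:psi} and the monotonicity of $\psi$,
\begin{equation}\label{eq:Xbound}
0\le X\le C\,\frac{\psi(z-g)}{\psi(y-g)}\le C.
\end{equation}
If $y\le2z$, then $\psi(z)/\psi(y)\ge1/C$. If $y>2z$, then $z-g\le2z$ and
$y-g\ge y/2$. In both cases \eqref{eq:Xbound} and \eqref{eq:psi} yield
\begin{equation}\label{eq:up}
\rho(y)\le C\,\psi(z)/\psi(y)\qquad\text{for }y>b.
\end{equation}

Now let $y\ge b+\frac12$, so that $z\ge b+\frac12$. On the event
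$\{g\le z/2\}$ we have
\[
z-(g\vee b)\ge\frac z{2b+1},\qquad\frac z2\le z-g\le2z,\qquad
\frac b2\le y-g\le2y,
\]
and hence $X\ge C^{-1}\psi(z)/\psi(y)$, by \eqref{eq:psi}. The probability of
this event is bounded below uniformly in $z$ and $\theta$. Indeed, in the
continuum case $g$ has the law of $(z+\theta)G-\theta\le zG$. In the discrete
case the probability is at least $\overline K(z)>0$, and by (F2) it tends to
$\bP(G\le\frac12)>0$ as $z\to\infty$. Therefore
\begin{equation}\label{eq:low}
\rho(y)\ge C^{-1}\psi(z)/\psi(y)\qquad\text{for }y\ge b+\tfrac12.
\end{equation}

The ratio $\psi(z)/\psi(y)$ equals $1$ for $y\le M$ and $\psi(M)/\psi(y)$ for
$y>M$. For large $M$, Potter's bounds thus give
\[
\tfrac12(1\vee y/M)^{-1-\ga-\eta}\le\psi(z)/\psi(y)
\le2(1\vee y/M)^{-1-\ga+\eta}.
\]
Insert \eqref{eq:up} and \eqref{eq:low} into \eqref{eq:cell}. There
$n/2\le y\le n$, the prefactor lies in $[1,2]$, and \eqref{eq:low} applies on
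$[n-\frac12,n]$, which has measure at least $\frac12$. Part (b) follows.

\subsection{Proof of part (a)}
Fix $x>0$ and one of the two models. Consider any sequence of parameters with
$M\to\infty$ and $y/M\to x$, along which $\theta$ may vary. Then $z\to\infty$
and $y/z\to x\vee1$, and $g/z$ converges in law to $G$, by (F2) or (F3). By
Skorokhod's representation theorem we may assume that $g/z\to G\in(0,1)$ almost
surely. Then the fraction in \eqref{eq:rho} tends to $1$ and
$K(y-g)\psi(y-g)\to\ga$, while (F1) gives the limit of $\psi(z-g)/\psi(y-g)$.
Since $X$ is bounded, by \eqref{eq:Xbound}, we conclude that
\[
\rho(y)\longrightarrow\varphi(x):=
\ga\,\bE\Bigl[\Bigl(\frac{1-G}{(x\vee1)-G}\Bigr)^{1+\ga}\Bigr].
\]
The limit is the same for both models. As the sequence was arbitrary, the
convergence is uniform in $\theta$ and in
$y\in(\lceil Mx\rceil-1,\lceil Mx\rceil]$. By \eqref{eq:cell},
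$Mf^\pm_M(\lceil Mx\rceil)\to\varphi(x)$.

Finally, $x\mapsto M\,\bP(\lceil d_W\rceil=\lceil Mx\rceil)$ is a probability
density on $(0,\infty)$. By part (b) with $\eta<\ga$ and dominated
convergence, so is $\varphi$. Since
$\varphi(x)\ge\ga\,\bE[(1-G)^{1+\ga}]\,(x\vee1)^{-1-\ga}$ and $\ga<1$, this
density is positive and has infinite mean. \qed

\begin{thebibliography}{99}

\bibitem{B}
\textsc{Bertoin, J.} (1996). \emph{L\'evy Processes}. Cambridge Univ. Press,
Cambridge.

\bibitem{BGT}
\textsc{Bingham, N. H., Goldie, C. M.} and \textsc{Teugels, J. L.} (1989).
\emph{Regular Variation}. Cambridge Univ. Press, Cambridge.

\bibitem{BdH}
\textsc{Bolthausen, E.} and \textsc{den Hollander, F.} (1997). Localization
transition for a polymer near an interface. \emph{Ann. Probab.} \textbf{25}
1334--1366.

\bibitem{CG}
\textsc{Caravenna, F.} and \textsc{Giacomin, G.} (2010). The weak coupling
limit of disordered copolymer models. \emph{Ann. Probab.} \textbf{38}
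2322--2378. arXiv:0907.5076.

\bibitem{CGT}
\textsc{Caravenna, F., Giacomin, G.} and \textsc{Toninelli, F. L.} (2010).
Copolymers at selective interfaces: settled issues and open problems.
arXiv:1010.5587.

\bibitem{CTT}
\textsc{Caravenna, F., Toninelli, F. L.} and \textsc{Torri, N.} (2017).
Universality for the pinning model in the weak coupling regime.
\emph{Ann. Probab.} \textbf{45} 2154--2209. arXiv:1505.04927.

\bibitem{C}
\textsc{Chatterjee, S.} (2006). A generalization of the Lindeberg principle.
\emph{Ann. Probab.} \textbf{34} 2061--2076.

\bibitem{D}
\textsc{Doney, R. A.} (1997). One-sided local large deviation and renewal
theorems in the case of infinite mean. \emph{Probab. Theory Related Fields}
\textbf{107} 451--465.

\bibitem{G}
\textsc{Giacomin, G.} (2007). \emph{Random Polymer Models}. Imperial College
Press, London.

\bibitem{GT}
\textsc{Giacomin, G.} and \textsc{Toninelli, F. L.} (2005). Estimates on path
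delocalization for copolymers at selective interfaces. \emph{Probab. Theory
Related Fields} \textbf{133} 464--482. arXiv:math/0502304.

\bibitem{P}
\textsc{P\'etr\'elis, N.} (2009). Copolymer at selective interfaces and
pinning potentials: weak coupling limits. \emph{Ann. Inst. H. Poincar\'e
Probab. Statist.} \textbf{45} 175--200. arXiv:math/0609814.

\end{thebibliography}
\end{document}
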